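\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sumsf}{\sideset{}{^\flat}\sum}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Average class numbers and products of units]{Average class numbers of real quadratic fields and roots of products of units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41 (11D09, 11R11, 11R27, 11R29)}

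\begin{abstract}
We show that the class numbers of primitive indefinite binary quadratic forms of nonsquare discriminant less than $X$ have sum $O(X^{3/2}/(\log X)^{c})$ for every $c<5/2-1/\sqrt2=1.792\ldots$.
We also show that the fundamental solution $\varepsilon_D$ of Pell's equation satisfies $\log\varepsilon_D>(\log D)^{c}$ for almost all $D$, for every $c<(3+\log2)/2=1.846\ldots$.
Diao recently obtained the exponent $3/2$ in both problems.
We extract roots of high order from products of fundamental solutions.
If the fundamental solutions are small, a determinant in many variables forces algebraic relations among these roots, and Kummer theory over a function field rules such relations out.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Average of class numbers}

Denote by $\mathcal D$ the set of nonsquare discriminants $D>0$, and by $h^+(D)$ the number of proper equivalence classes of primitive integral binary quadratic forms of discriminant $D$.
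For any nonsquare $D>0$, let $\varepsilon_D=t+u\sqrt D$ be the least solution of $t^2-Du^2=1$ in positive integers.
Dirichlet's class number formula implies
\begin{equation}\label{e:class-formula}
 h^+(D)\leq\frac{3\sqrt D\,L(1,\chi_D)}{\log\varepsilon_D},
 \qquad D\in\mathcal D;
\end{equation}
see~\cite[Lemma~8.2]{diao}.
The values $L(1,\chi_D)$ are bounded on average, so the trivial inequality $\varepsilon_D>\sqrt D$ bounds the sum of $h^+(D)$ over $D<X$ by $O(X^{3/2}/\log X)$.
Hooley's heuristics~\cite{hooley} predict the much smaller order $X(\log X)^2$.

The order of magnitude of the trivial bound was first lowered by Diao~\cite[Theorem~1.1]{diao}, who proved
\[
 \sum_{\substack{D\in\mathcal D\\D<X}}h^+(D)
 \ll\frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^{3/2}}.
\]
By a different method, we raise the exponent of the logarithm to $1.792\ldots$.

\begin{theorem}\label{T:class}
For $\varepsilon>0$ and $X\geq3$, we have
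\[
 \sum_{\substack{D\in\mathcal D\\D<X}}h^+(D)
 \ll_\varepsilon\frac{X^{3/2}}{(\log X)^{5/2-1/\sqrt2-\varepsilon}}.
\]
\end{theorem}

A real quadratic field $K$ of discriminant $D_K$ has class number at most $h^+(D_K)$, so the same bound holds for the sum of class numbers of the fields with $D_K<X$.

\subsection{The odd part of the class group}

Write $h_{\mathrm{odd}}(K)$ for the odd part of the class number of $K$.
Its sum over $0<D_K<X$ was shown to be $O(X^{3/2}/(\log X)^{3/2})$ by Browning and Chan~\cite{browning-chan}, and $O(X^{3/2}\sqrt{\log\log X}/(\log X)^2)$ by Diao~\cite[Theorem~1.2]{diao}.
We obtain the exponent $2.146\ldots$.

\begin{theorem}\label{T:odd}
For $\varepsilon>0$ and $X\geq3$, we have
\[
 \sum_{0<D_K<X}h_{\mathrm{odd}}(K)
 \ll_\varepsilon\frac{X^{3/2}}{(\log X)^{5/2-1/\sqrt8-\varepsilon}}.
\]
\end{theorem}

\subsection{Size of fundamental solutions}

One expects $\log\varepsilon_D=D^{1/2+o(1)}$ for almost all $D$.
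The inequality $\varepsilon_D>D^\theta$ was established for almost all $D$ by Hooley~\cite{hooley} when $\theta<3/2$, by Fouvry and Jouve~\cite{fj} when $\theta<7/4$, and by Reuss~\cite{reuss} when $\theta<3$.
Diao~\cite[Theorem~1.3]{diao} proved that, for an absolute constant $c>0$ and large $X$,
\begin{equation}\label{e:diao}
 \#\{D<X:\varepsilon_D\leq D^\theta\}\ll X^{1-c/\theta^2},
 \qquad 3\leq\theta\leq c\sqrt{\frac{\log X}{\log\log X}}.
\end{equation}
Thus $\log\varepsilon_D>(\log D)^{3/2-\varepsilon}$ for almost all $D$.
Larger exponents are known within special families having principal ideals of small norm.
For instance, Yamamoto~\cite{yamamoto} constructed infinitely many real quadratic fields with regulator $\gg(\log D)^3$.

\begin{theorem}\label{T:almost-all}
Let $\varepsilon>0$.
Almost all positive nonsquare integers $D$, in the sense of natural density, satisfy
\[
 \log\varepsilon_D>(\log D)^{(3+\log2)/2-\varepsilon}.
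\]
\end{theorem}

For typical $D$, this bound is $2^{\omega(D)/2}(\log D)^{3/2-\varepsilon+o(1)}$, where $\omega(D)$ counts the prime factors of $D$.
Each prime factor therefore contributes a factor $\sqrt2$.
All three theorems come from a more precise statement of this kind.
For squarefree $D$ with prime factors $P_1>P_2>\cdots$, put $\lambda_i(D)=\max(1,\log P_i)$, with $\lambda_i(D)=1$ for $i>\omega(D)$, and define
\begin{equation}\label{e:Lambda}
 \Lambda(D)=\min_{i\geq8}2^i\lambda_i(D).
\end{equation}

\begin{theorem}\label{T:main}
Let $\varepsilon>0$.
Apart from $O_\varepsilon(X\exp(-\tfrac12(\log\log X)^2))$ exceptions, every squarefree integer $1<D\leq X$ satisfies
\[
 \log\varepsilon_D\geq(\log X)^{1-\varepsilon}
 \min\left(\Lambda(D)\sqrt{\lambda_8(D)},\ \sqrt{\Lambda(D)\log X}\right).
\]
\end{theorem}

These results are still far from Hooley's conjecture.
We do not save a power of $X$, and the argument given here cannot produce a lower bound for $\log\varepsilon_D$ beyond $(\log D)^2$.
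Diao's estimate~\eqref{e:diao} is used only for Theorem~\ref{T:odd}.

\subsection*{Notation}

Throughout, $\ell=\log X$ and $\ell_2=\log\log X$, and $X$ is large in terms of $\varepsilon$.
Implied constants may depend on $\varepsilon$.
The symbol $\sum^\flat$ restricts a sum to squarefree integers greater than $1$.
The \emph{density} of a subset $A$ of a finite set $Z$ is $\#A/\#Z$.
A polynomial is \emph{multilinear} if it has degree at most one in each variable.

We take $\Qbar\subset\mathbb C$, and fractional powers of positive numbers are positive.
The maximal abelian extension of $\QQ$ is $\Qab$.
For a number field $k$, put $G_k=\Gal(\Qbar/k)$.
For a positive integer $D$ and $g\in G_\QQ$, define $\chi_D(g)\in\{\pm1\}$ by $g\sqrt D=\chi_D(g)\sqrt D$.
In $L(1,\chi_D)$, the symbol $\chi_D$ is the Kronecker symbol.

\section{Overview of the proof}\label{s:overview}

Suppose that $\log\varepsilon_D$ is close to $R$ for many squarefree $D\leq X$.
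We study the units in these different fields together, varying the prime factors of $D$ one at a time.

\subsection{Roots of products of units}

Let each of $j$ prime factors of $D$ take two values.
This gives a cube of $N=2^j$ integers.
If the Kummer cocycles of their fundamental solutions agree on corresponding inertia elements, then
\[
 \eta=\prod_D\varepsilon_D^{4/N}
\]
lies in a multiquadratic field.
The idea of summing cocycles over a cube of quadratic twists is due to Smith~\cite[Section~2.2]{smith}, who used it to study $2^\infty$-class groups and Selmer groups.
Roots of products of quadratic units are classical in the theory of multiquadratic fields; see Wada~\cite{wada}.

Only a proportion $1/N$ of the conjugates of $\eta$ have a large logarithm, so its height is $O(R/N+1)$.
Moreover, $\eta\equiv1$ modulo $\sqrt q$, where $q$ is the largest prime factor of $D$.
Liouville's inequality would now give $R\gg N\log q$.

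\subsection{A determinant in many variables}

Fix the cube and choose the remaining prime factors, other than $q$, in $d$ ways.
We get $d$ units $\eta_1(q),\ldots,\eta_d(q)$ for each of many primes $q$.
We form a determinant from the $2^d$ multilinear monomials in these units, in the spirit of the determinant method of Bombieri and Pila~\cite{bombieri-pila} and Heath-Brown~\cite{hb}.
Divisibility by powers of $q$ contributes about $d\log q$ per row to its logarithm.
The archimedean contribution is only about $R\sqrt d/N$ per row, by the square root cancellation familiar from Roth's auxiliary polynomial~\cite{roth}.
Hence the units satisfy a multilinear relation unless
\begin{equation}\label{e:overview}
 R\gg N\sqrt d\,\log q.
\end{equation}

\subsection{Excluding the relations}

Such relations would make the units, for a great many choices of the remaining primes, rational functions $\phi$ on a single variety $Y$.
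We let seven further prime factors vary.
The product of the functions $\phi$ over a seven-dimensional cube is then a $128$th power.
Galois theory shows that the divisors of these functions usually have no common component, so each divisor is a multiple of $128$.
A second use of Galois theory shows that most of the functions are $64$th powers.
Specializing at two points of $Y$ contradicts the minimality of $\varepsilon_D$.

Each of the $d$ units restricts $q$ to a set of density about $\exp(-N\ell_2^3)$.
We can therefore take $Nd$ almost as large as $\log X$, and~\eqref{e:overview} becomes $R\gg\sqrt N(\log X)^{3/2-\varepsilon}$.
The quantity $\Lambda(D)$ measures the largest $N$ for which the cubes can be found.

\section{Prerequisites}\label{s:tools}

\subsection{Cubes in dense sets}

We use the following form of the box theorem of Erd\H os~\cite{erdos}.

\begin{lemma}\label{L:box}
Let $\mathcal A\subseteq\mathcal P_1\times\cdots\times\mathcal P_j\times Z$ have density at least $\delta>0$, and suppose that $\#\mathcal P_i\geq(2/\delta)^{2^i}$ for each $i$.
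Among all tuples $(C_1,\ldots,C_j,z)$, with $C_i$ a two-element subset of $\mathcal P_i$ and $z\in Z$, those with
\[
 C_1\times\cdots\times C_j\times\{z\}\subseteq\mathcal A
\]
have density at least $(\delta/2)^{2^j}$.
\end{lemma}

\begin{proof}
A subset of $\mathcal P_i$ of density $\beta$ contains a proportion at least $\beta^2-1/\#\mathcal P_i$ of the two-element subsets.
Replace $\mathcal P_1,\ldots,\mathcal P_j$ in turn by their sets of two-element subsets, and put $\delta_i=2(\delta/2)^{2^i}$.
If the density is at least $\delta_{i-1}$ before step $i$, then by Cauchy--Schwarz it is at least $\delta_{i-1}^2-1/\#\mathcal P_i\geq\delta_i$ afterwards.
\end{proof}

\subsection{Two lemmas on varieties}

Varieties are taken over $\Qbar$, and the degree of an affine variety is that of its projective closure.

\begin{lemma}\label{L:descent}
Let $k$ be a number field, let $\Sigma\subset k^s$ be finite and nonempty, and let $A\geq2$ and $0<\gamma<1$.
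There is an irreducible variety $Y\subseteq\mathbb A^s$ with the following properties.
\begin{enumerate}
\item[(i)] The degree of $Y$ and the number of its $G_k$-conjugates are at most $A^s$.
\item[(ii)] We have $\#(\Sigma\cap Y)\geq(\gamma/A)^s\#\Sigma$.
\item[(iii)] A polynomial of degree at most $A$ that vanishes on a subset of $\Sigma\cap Y$ of density at least $\gamma$ vanishes on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting with $\mathbb A^s$, we construct irreducible varieties $Y$ of codimension $c=0,1,\ldots$, such that the degrees of the conjugates of $Y$ have sum at most $A^c$ and
\[
 \#(\Sigma\cap Y)\geq(\gamma/A)^c\deg(Y)\,\#\Sigma.
\]
Suppose that (iii) fails for $Y$ and a polynomial $f$.
The polynomials of degree at most $A$ vanishing on a set of $k$-rational points are spanned by those defined over $k$, so we may take $f$ over $k$.
By B\'ezout's theorem, the components of $Y\cap\{f=0\}$ have total degree at most $A\deg Y$.
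Choose a component $Y'$ for which $\#(\Sigma\cap Y')/\deg Y'$ is largest.
It satisfies the displayed inequality with $c+1$ in place of $c$.
Its conjugates are components of the intersections of $\{f=0\}$ with the conjugates of $Y$, so they have total degree at most $A^{c+1}$.
The process ends after at most $s$ steps.
\end{proof}

For irreducible $Y\subseteq\mathbb A^s$, let $\widetilde Y$ be the normalization of its projective closure.
Divisors of functions in $\Qbar(Y)$ will always be Weil divisors on $\widetilde Y$.

\begin{lemma}\label{L:unramified}
Let $Y$ be irreducible of positive dimension and degree at most $H$.
For $n\geq1$, the group
\[
 \mathcal N_n(Y)=\{\phi\in\Qbar(Y)^\times:n\mid\dv\phi\}/\Qbar(Y)^{\times n}
\]
has order at most $n^{H^2}$.
\end{lemma}

\begin{proof}
It suffices to bound the order of a finite subgroup $\mathcal N$.
The associated Kummer extension defines an irreducible finite \'etale cover, of degree $\#\mathcal N$, of an open subset of $\widetilde Y$.
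Take a general linear subspace of $\mathbb P^s$ of codimension $\dim Y-1$.
By Bertini's theorem~\cite[Th\'eor\`eme~6.3]{jouanolou}, its inverse image in $\widetilde Y$ is a smooth irreducible curve $\Gamma$, over which the cover remains irreducible.
Thus $\mathcal N$ injects into $\Qbar(\Gamma)^\times/\Qbar(\Gamma)^{\times n}$.

The curve avoids the singular locus of $\widetilde Y$, which has codimension at least two.
Near a smooth point, a function with $n\mid\dv\phi$ is a unit times an $n$th power.
Its divisor on $\Gamma$ is therefore also divisible by $n$, and $\mathcal N$ embeds in the $n$-torsion of the Jacobian of $\Gamma$.
Since $\Gamma$ is birational to a curve of degree at most $H$, its genus is at most $H^2/2$.
\end{proof}

\subsection{A mean value estimate}

\begin{lemma}\label{L:mean}
For fixed $0<w\leq1$, $t\geq0$ and $0\leq u\leq2^{-t}w$, we have
\[
 \sumsf_{D\leq X}\frac{w^{\omega(D)}}{\Lambda(D)^t\lambda_8(D)^u}
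 \ll X\ell^{\,2^{-t}w-1-u}\,\ell_2^{9}.
\]
\end{lemma}

\begin{proof}
Let the minimum in~\eqref{e:Lambda} be attained at $i$.
Choose powers of two $1\leq U\leq V\leq\ell$ with $U\leq\lambda_i(D)<2U$ and $V\leq\lambda_8(D)<2V$.
Then $D$ has fewer than $i$ prime factors with $\log p\geq2U$, and at most seven with $\log p\geq2V$.
The summand is thus at most $U^{-t}V^{-u}\ell_2^7f(D)$, where $f$ is completely multiplicative and
\[
 f(p)=
 \begin{cases}
  w,&\log p<2U,\\
  2^{-t}w,&2U\leq\log p<2V,\\
  2^{-t}w/\ell_2,&\log p\geq2V.
 \end{cases}
\]
The standard bound for multiplicative functions with values in $[0,1]$ (see~\cite[Theorem~01]{ht}) gives
\[
 \sum_{D\leq X}f(D)\ll\frac X\ell\exp\Bigl(\sum_{p\leq X}\frac{f(p)}p\Bigr)
 \ll\frac X\ell\,U^w(V/U)^{2^{-t}w}.
\]
The total exponent of $U$ is $w(1-2^{-t})-t\leq0$, and that of $V$ is $2^{-t}w-u\geq0$.
Summing over the $O(\ell_2^2)$ pairs $(U,V)$ proves the lemma.
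\end{proof}

\section{Units attached to cubes}\label{s:cubes}

Sections~\ref{s:cubes}--\ref{s:variety} are devoted to the following result.

\begin{proposition}\label{P:main}
Fix $0<\varepsilon<1/10$ and let $X$ be large in terms of $\varepsilon$.
Let $j\geq0$ and $d\geq2$ be integers, put $N=2^j$, and suppose that $Nd\leq\ell^{1-\varepsilon}$.
There are at most $X\exp(-\ell_2^2)$ squarefree integers $\sqrt X\leq D\leq X$ with $\omega(D)\leq\ell_2^2$ that satisfy
\begin{equation}\label{e:prime-sizes}
 \lambda_{j+9-i}(D)\geq2^i\ell^\varepsilon\quad(1\leq i\leq j),
 \qquad
 \lambda_8(D)\geq(N+d)\ell^\varepsilon
\end{equation}
and
\begin{equation}\label{e:small-unit}
 \log\varepsilon_D\leq N\sqrt d\,\ell^{1-\varepsilon}.
\end{equation}
\end{proposition}

Until the end of Section~\ref{s:variety}, we assume that there are more such integers.
Implied constants are independent of $j$ and $d$.

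\subsection{Reduction to a product set}

Write each of these integers as
\[
 D=D(\pp)=mp_1\cdots p_{j+8},
\]
where $p_1<\cdots<p_{j+8}$ are its $j+8$ largest prime factors.
By~\eqref{e:prime-sizes}, these primes exist and are odd.
Let $\mathcal P_i$ be the set of all integers in the interval $(2^{a_i},2^{a_i+1}]$, with $a_i\in\ZZ$, that contains $p_i$.
Since $j\ll\ell_2$, there are $\exp(O(\ell_2^2))$ choices for these intervals, and for each choice $m\leq X/\prod_i\#\mathcal P_i$.
We can therefore fix $m$ and the intervals so that the tuples $\pp$ form a set
\[
 \mathcal A\subseteq\mathcal P_1\times\cdots\times\mathcal P_{j+8}
\]
of density at least $\exp(-O(\ell_2^2))$.
We have
\begin{equation}\label{e:set-sizes}
 \#\mathcal P_i\geq
 \begin{cases}
  \frac12\exp(2^i\ell^\varepsilon),&i\leq j,\\
  \frac12\exp((N+d)\ell^\varepsilon),&i>j,
 \end{cases}
 \qquad\text{and}\qquad
 \log p_{j+8}\geq\frac{\ell}{2\ell_2^2}.
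\end{equation}
Assign to every prime one of the $j+8$ positions at random, and keep the tuples whose entries all lie in their assigned positions.
For some assignment we keep a proportion at least $(j+8)^{-(j+8)}$ of $\mathcal A$.
Hence we may assume that \emph{no prime occurs in two different positions in $\mathcal A$}.

For each odd prime $p$, fix an element $\tau_p$ of an inertia subgroup of $G_\QQ$ at $p$ with $\tau_p\sqrt p=-\sqrt p$.
For squarefree $D$, we have $\chi_D(\tau_p)=-1$ exactly when $p\mid D$.
Fix also $\tau_{-1},\tau_2\in G_\QQ$ whose restrictions generate $\Gal(\QQ(\sqrt{-1},\sqrt2)/\QQ)$.

Put $n=2^{j+7}$ and $\alpha_D=\varepsilon_D^{1/n}$.
Since $g\varepsilon_D=\varepsilon_D^{\chi_D(g)}$, the number
\[
 c_D(g)=(g\alpha_D)^{\chi_D(g)}/\alpha_D
\]
lies in the group $\mu_n$ of $n$th roots of unity.
The definition gives the cocycle relation
\begin{equation}\label{e:cocycle}
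 c_D(gg')=c_D(g)\,\bigl(g\,c_D(g')\bigr)^{\chi_D(g)}.
\end{equation}
The field $\QQ(\mu_n,\alpha_D)$ is Galois of $2$-power degree, and it is unramified at the primes not dividing $2D$.
In particular, $c_D(\tau_p)=1$ for odd $p\nmid D$.

Define the \emph{colour} of $\pp\in\mathcal A$, with $D=D(\pp)$, to be the list consisting of
\[
 \lfloor\log\varepsilon_D\rfloor,\quad c_D(\tau_{-1}),\quad c_D(\tau_2),\quad
 (c_D(\tau_p))_{p\mid m,\ p\text{ odd}},\quad
 (c_D(\tau_{p_i}))_{1\leq i\leq j+8}.
\]
There are $\exp(O(\ell_2^3))$ colours.
Passing to a subset, we assume that all tuples in $\mathcal A$ have the same colour and that $\mathcal A$ has density at least $\exp(-O(\ell_2^3))$.
Let $R$ be the common value of $\lfloor\log\varepsilon_D\rfloor$.

\subsection{Extracting roots}

A \emph{cube} is a subset $C=C_1\times\cdots\times C_{j+7}\times\{q\}$ of $\mathcal A$ in which each $C_i$ has one or two elements.
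For any finite nonempty set $E$ of tuples of positive integers, let $\chi_E$ be the mean of the characters $\chi_e$, where $e$ is the product of the entries of a tuple in $E$.
If $E$ is a product of sets with one or two elements, then $\chi_E$ takes values in $\{0,\pm1\}$.
For a cube $C$, put
\[
 \eta_C=\prod_{\pp\in C}\varepsilon_{D(\pp)}^{4/\#C}.
\]
This is an algebraic unit greater than $1$.

\begin{lemma}\label{L:root}
Let $C$ be a cube with last coordinate $q$, and put $\chi=\chi_m\chi_C$.
\begin{enumerate}
\item[(i)] If $g\in G_\QQ$ and $\chi(g)\ne0$, then $g\eta_C=\eta_C^{\chi(g)}$.
\item[(ii)] For every $g\in G_\QQ$, we have $\bigl|\log|g\eta_C|-4R\chi(g)\bigr|\leq4$.
\item[(iii)] The number $(\eta_C-1)/\sqrt q$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) for $\xi=\eta_C^{1/2}$.
This is clear if $\#C=1$, so let $\#C\geq2$.
Let $M$ be the compositum of the fields $\QQ(\mu_n,\alpha_{D(\pp)})$ for $\pp\in C$.
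Let $\mathcal T$ consist of $\tau_{-1}$, $\tau_2$ and the $\tau_p$ for odd primes $p$ dividing some $D(\pp)$.
No quadratic subfield of $M$ is fixed by all of $\mathcal T$.
Every proper subgroup of a finite $2$-group lies in a subgroup of index two, so $\mathcal T$ generates $\Gal(M/\QQ)$.

Write the restriction of $g$ to $M$ as $g_1\cdots g_r$ with $g_a\in\mathcal T$, and put $\sigma_a=g_1\cdots g_{a-1}$.
By~\eqref{e:cocycle},
\[
 \prod_{\pp\in C}c_{D(\pp)}(g)
 =\prod_{a=1}^r\prod_{\pp\in C}
 \bigl(\sigma_a\,c_{D(\pp)}(g_a)\bigr)^{\chi_{D(\pp)}(\sigma_a)}.
\]
Fix $a$.
If $g_a=\tau_p$, with $p$ in a two-element factor $C_i$, let $C'$ be the half of $C$ on which $p_i=p$.
Otherwise let $C'=C$.
Since all tuples have the same colour, $c_{D(\pp)}(g_a)$ equals a constant $\zeta\in\mu_n$ on $C'$, and it equals $1$ on $C\setminus C'$.
The inner product is therefore $\sigma_a\zeta$ raised to the power
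\[
 \sum_{\pp\in C'}\chi_{D(\pp)}(\sigma_a)\in\{0,\pm\#C'\}.
\]
This exponent is divisible by $\#C/2$.
It follows that
\[
 \prod_{\pp\in C}c_{D(\pp)}(g)^{2n/\#C}=1.
\]
If $\chi(g)\ne0$, then $\chi_{D(\pp)}(g)=\chi(g)$ for all $\pp\in C$.
As $\xi=\prod_\pp\alpha_{D(\pp)}^{2n/\#C}$, the last identity says that $g\xi=\xi^{\chi(g)}$.
This proves (i).

Part (ii) follows from $0\leq\log\varepsilon_{D(\pp)}-R<1$ and
\[
 \log|g\eta_C|=\frac4{\#C}\sum_{\pp\in C}\chi_{D(\pp)}(g)\log\varepsilon_{D(\pp)}.
\]

By the proof of (i), the unit $\xi$ lies in the multiquadratic field generated by the $\sqrt{D(\pp)}$, and $\tau_q\xi=\xi^{-1}$.
Every prime $\mathfrak q\mid q$ of this field has ramification index two and inertia group generated by $\tau_q$.
Hence $\xi^{-1}\equiv\xi$, and so $\eta_C\equiv1$, modulo every such $\mathfrak q$.
This gives (iii).
\end{proof}

\subsection{Labels}\label{s:labels}

Put $\mathcal B=\mathcal P_{j+1}\times\cdots\times\mathcal P_{j+7}$.
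By~\eqref{e:set-sizes} and Lemma~\ref{L:box}, we can fix a product $C_0=C_1\times\cdots\times C_j$ of two-element sets such that
\begin{equation}\label{e:adjacent-pairs}
 \{(\bb,q)\in\mathcal B\times\mathcal P_{j+8}:C_0\times\{\bb\}\times\{q\}\subseteq\mathcal A\}
\end{equation}
has density at least $\exp(-O(N\ell_2^3))$.
If $j=0$, the factor $C_0$ is omitted and $\chi_{C_0}=1$.
In all cases, $|\chi_{C_0}|$ is the indicator function of a subgroup of $G_\QQ$ of index $N$.

A \emph{label} is a subset $B=B_1\times\cdots\times B_7$ of $\mathcal B$ in which each $B_i$ has one or two elements.
It is \emph{full} if $\#B=128$.
We identify a point $\bb\in\mathcal B$ with the label $\{\bb\}$.
A prime $q$ is \emph{adjacent} to $B$ if $C=C_0\times B\times\{q\}$ is contained in $\mathcal A$, and we then write $\eta_B(q)=\eta_C$.
If $q$ is adjacent to a full label $B$, then
\begin{equation}\label{e:power-relation}
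 \eta_B(q)^{128}=\prod_{\bb\in B}\eta_\bb(q).
\end{equation}

The next lemma is the only place where the minimality of $\varepsilon_D$ is needed.

\begin{lemma}\label{L:not-power}
Suppose that distinct primes $q,q'$ are both adjacent to distinct points $\bb,\bb'\in\mathcal B$.
Then
\[
 \beta=\frac{\eta_\bb(q)\,\eta_{\bb'}(q')}{\eta_\bb(q')\,\eta_{\bb'}(q)}
\]
is not a $64$th power in $\Qab$.
\end{lemma}

\begin{proof}
Choose $(p_1,\ldots,p_j)\in C_0$ and an entry $p$ of $\bb$ that does not occur in $\bb'$.
Put
\[
 D=D(p_1,\ldots,p_j,\bb,q),\qquad
 \Theta=(1-\tau_p)(1-\tau_q)\prod_{i=1}^j(1-\tau_{p_i}).
\]
The operator $\Theta$ acts on the multiplicative group of $\Qab$.
It sends $\varepsilon_D$ to $\varepsilon_D^{4N}$, and it sends every other fundamental solution occurring in $\beta^N$ to $1$.
Hence $\beta^\Theta$ is $\varepsilon_D^{16}$ times a root of unity.

If $\beta$ were a $64$th power in $\Qab$, then $\rho=\varepsilon_D^{1/4}$ would lie in $\Qab$.
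It would be totally real, so $g\rho=\pm\rho^{\chi_D(g)}$ for all $g$.
Thus $\rho^2$ would be a unit of norm one in $\QQ(\sqrt D)$.
Since $D$ is squarefree, the third power of any unit of this field lies in $\ZZ[\sqrt D]$.
Therefore $\rho^2=\rho^6/\varepsilon_D\in\ZZ[\sqrt D]$.
This is impossible, because $1<\rho^2<\varepsilon_D$.
\end{proof}

\section{The determinant method}\label{s:determinant}

\subsection{A multilinear relation}

For a set $I$ of labels and a prime $q$ adjacent to all of them, write $\eta_I(q)=(\eta_B(q))_{B\in I}$.

\begin{lemma}\label{L:relation}
For every set $I$ of $d$ labels, there is a nonzero multilinear polynomial $f_I$ over $\Qbar$ such that $f_I(\eta_I(q))=0$ whenever $q$ is adjacent to all labels in $I$.
\end{lemma}

\begin{proof}
Consider the vectors, with coordinates indexed by the subsets $S\subseteq I$,
\[
 \mathbf v_q=\Bigl(\prod_{B\in S}\eta_B(q)\Bigr)_S,
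 \qquad
 \mathbf e_T=(\mathbf 1_{T\subseteq S})_S\quad(T\subseteq I).
\]
The $\mathbf e_T$ form a basis, and
\begin{equation}\label{e:taylor}
 \mathbf v_q=\sum_{T\subseteq I}\mathbf e_T\prod_{B\in T}(\eta_B(q)-1).
\end{equation}
Suppose that $f_I$ does not exist, so that the $\mathbf v_q$ span the whole space.
There are at most $2^{d-1}$ vectors $\mathbf e_T$ with $\#T<d/2$.
Complete them to a basis using at least $2^{d-1}$ of the vectors $\mathbf v_q$, and multiply each chosen $\mathbf v_q$ by the unit $\prod_{B\in I}\eta_B(q)^{-1/2}$.
Let $\Delta\ne0$ be the determinant with these rows, and let $\mathbb E$ denote the mean over $g\in G_\QQ$.

By row operations, we may delete the terms with $\#T<d/2$ from~\eqref{e:taylor}.
Lemma~\ref{L:root}(iii) shows that the row belonging to $q$ is then divisible by $q^{d/4}$.
A nonzero algebraic integer has norm at least one in absolute value, so~\eqref{e:set-sizes} gives
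\begin{equation}\label{e:det-lower}
 2^{-d}\,\mathbb E\log|g\Delta|\geq\frac{d\,\ell}{16\ell_2^2}.
\end{equation}

For an upper bound, we return to the matrix before the row operations and apply $g$.
By Lemma~\ref{L:root}(ii), each entry in column $S$ has absolute value at most
\[
 \exp\Bigl(2d+4R\,|\chi_{C_0}(g)|\,
 \Bigl|\sum_{B\in I}\bigl(\mathbf 1_{B\in S}-\tfrac12\bigr)\chi_B(g)\Bigr|\Bigr).
\]
Here the sign $\chi_m(g)\chi_q(g)$ is common to all $B$ and drops out.
The bound is at least one, so it also covers the rows $\mathbf e_T$.
As $S$ varies, the sum over $B$ has mean square at most $d/4$.
Expanding the determinant and using $\log(2^d!)\leq2^dd$, we find
\[
 2^{-d}\log|g\Delta|\leq3d+2R\sqrt d\,|\chi_{C_0}(g)|.
\]
Taking the mean over $g$ and using~\eqref{e:small-unit} gives
\[
 2^{-d}\,\mathbb E\log|g\Delta|\leq3d+\frac{2R\sqrt d}N\leq3d+2d\,\ell^{1-\varepsilon}.
\]
For large $X$, this contradicts~\eqref{e:det-lower}.
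\end{proof}

\subsection{Solving for one variable}

We now express many of the units in terms of a fixed set of $d-1$ of them.

\begin{lemma}\label{L:solve}
Let $\mathcal Z$ be a set of labels, let $\Sigma$ be a finite set of primes, and let $2d/\#\mathcal Z\leq\delta\leq1$.
For each $q\in\Sigma$, let $\mathcal Z_q\subseteq\mathcal Z$ be a set of density at least $\delta$ consisting of labels adjacent to $q$.
Then there are a set $J$ of $d-1$ labels, a subset $\Sigma'\subseteq\Sigma$ of density at least $(\delta/2)^d/(2d)$, and quotients $\phi_B$ of multilinear polynomials over $\Qbar$, for $B\in\mathcal Z$, with the following property.
For every $q\in\Sigma'$, we have $J\subseteq\mathcal Z_q$, and the identity
\begin{equation}\label{e:solved}
 \eta_B(q)=\phi_B(\eta_J(q))
\end{equation}
holds, with nonzero denominator, for at least $\delta\,\#\mathcal Z/(4d)$ labels $B\in\mathcal Z_q$.
\end{lemma}

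\begin{proof}
For each set $I$ of $d$ labels, fix a sequence of polynomials as follows.
Start with $f_0=f_I$.
If $f_t$ is not constant, choose a variable $y_{B_t}$ occurring in it and write
\[
 f_t=y_{B_t}f_{t+1}+f_t^*,
\]
where $f_{t+1}$ and $f_t^*$ do not involve $y_{B_t}$.
The labels $B_t$ are distinct, and the sequence ends with a nonzero constant.
Put $\phi_{I,B_t}=-f_t^*/f_{t+1}$.

Let $q$ be adjacent to all labels in $I$, and take the largest $t$ with $f_t(\eta_I(q))=0$.
Then $\eta_{B_t}(q)$ is the value of $\phi_{I,B_t}$ at the other coordinates of $\eta_I(q)$, and the denominator does not vanish.
We say that $B_t$ is \emph{determined by} $I\setminus\{B_t\}$ at $q$.

Fix $q\in\Sigma$.
Choose uniformly a $(d-1)$-element subset $J\subseteq\mathcal Z_q$, and then a label $B\in\mathcal Z_q\setminus J$.
Every $d$-element subset of $\mathcal Z_q$ has a member determined by the others, so $B$ is determined by $J$ with probability at least $1/d$.
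Thus a proportion at least $1/(2d)$ of the sets $J$ determine at least
\[
 \frac{\#\mathcal Z_q-d}{2d}\geq\frac{\delta\,\#\mathcal Z}{4d}
\]
labels.
These sets form a proportion at least $(\delta/2)^d/(2d)$ of all $(d-1)$-element subsets of $\mathcal Z$.
Averaging over $q$ gives $J$ and $\Sigma'$.
Take $\phi_B=\phi_{J\cup\{B\},B}$ when this is defined, and $\phi_B=1$ otherwise.
\end{proof}

\section{The auxiliary variety}\label{s:variety}

We complete the proof of Proposition~\ref{P:main} by showing that the identities~\eqref{e:solved} cannot hold so often.

\subsection{Construction}

By~\eqref{e:adjacent-pairs}, there is a set of primes $q$, of density at least $\exp(-O(N\ell_2^3))$ in $\mathcal P_{j+8}$, each of which is adjacent to a proportion at least $\exp(-O(N\ell_2^3))$ of the points of $\mathcal B$.
Apply Lemma~\ref{L:solve} with $\mathcal Z=\mathcal B$.
We obtain a set $J_1$, functions $\phi_\bb$, a set of primes $\Sigma_1$, and for each $q\in\Sigma_1$ a set $\mathcal V_q\subseteq\mathcal B$ on which~\eqref{e:solved} holds.
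The density of $\mathcal V_q$ is again at least $\exp(-O(N\ell_2^3))$.

By Lemma~\ref{L:box}, the full labels contained in $\mathcal V_q$ have density at least $\exp(-O(N\ell_2^3))$ among all full labels.
Apply Lemma~\ref{L:solve} to these sets of full labels.
We obtain a set $J_2$, functions $\phi_B$, a set $\Sigma_2\subseteq\Sigma_1$, and for each $q\in\Sigma_2$ a set $\mathcal W_q$ of full labels $B\subseteq\mathcal V_q$ for which~\eqref{e:solved} holds with $J=J_2$.
The size conditions in these three applications follow from~\eqref{e:set-sizes}.
Each $\mathcal W_q$ has density at least $2\gamma$, for some
\[
 \gamma\geq\exp(-O(N\ell_2^3)).
\]

Let $k_1$ be the field generated by $\sqrt m$ and the square roots of the primes occurring in $C_0$, $J_1$, $J_2$ or $\Sigma_2$.
By Lemma~\ref{L:root}(i),
\[
 P(q)=(\eta_{J_1}(q),\eta_{J_2}(q))\in k_1^{2d-2},
 \qquad q\in\Sigma_2.
\]
These points are distinct, since $\tau_q$ moves $P(q)$ and fixes the others.
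Apply Lemma~\ref{L:descent} to them, with $A=256d$ and the above value of $\gamma$, and put
\[
 H=A^{2d}=\exp(O(d\ell_2)).
\]
We obtain an irreducible variety $Y$ of degree at most $H$, defined over an extension $k_2/k_1$ of degree at most $H$.
Let $\Sigma=\{q\in\Sigma_2:P(q)\in Y\}$.
Since $Nd\leq\ell^{1-\varepsilon}$, it follows from~\eqref{e:set-sizes} that
\[
 \#\Sigma\geq\#\mathcal P_{j+8}\cdot\exp(-O(dN\ell_2^3))\geq2/\gamma.
\]
In particular, $Y$ has positive dimension.

Call a full label \emph{popular} if it belongs to $\mathcal W_q$ for at least $\gamma\,\#\Sigma$ primes $q\in\Sigma$.
The popular labels have density at least $\gamma$.
Call a point $\bb\in\mathcal B$ popular if it lies in a popular label.
It then belongs to $\mathcal V_q$ for at least $\gamma\,\#\Sigma$ primes $q\in\Sigma$.
For popular $B$ and $\bb$, the functions $\phi_B$ and $\phi_\bb$ restrict to nonzero rational functions on $Y$.
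In $\Qbar(Y)$, they satisfy
\begin{align}
 \prod_{\bb\in B}\phi_\bb&=\phi_B^{128},\label{e:function-power}\\
 \sigma\phi_\bb&=\phi_\bb^{\chi_\bb(\sigma)},\qquad\sigma\in G_{k_2}.\label{e:function-galois}
\end{align}
Indeed, by~\eqref{e:power-relation} and Lemma~\ref{L:root}(i), each identity holds at $P(q)$ for at least $\gamma\,\#\Sigma$ primes $q\in\Sigma$.
After clearing denominators it has degree at most $256d$, so Lemma~\ref{L:descent}(iii) applies.

We will use the following observation twice.

\begin{lemma}\label{L:few-roots}
Let $k/k_1$ be an extension with $\log[k:k_1]\leq H^{O(1)}$, let $c$ be a positive integer, and let $j<i\leq j+7$.
The primes $p$ that occur in position $i$ in $\mathcal A$ and satisfy $\sqrt{cp}\in k$ have density $o(\gamma)$ in $\mathcal P_i$, uniformly in $k$ and $c$.
\end{lemma}

\begin{proof}
Suppose that $t$ such primes do not occur in $J_1$ or $J_2$.
No prime occurs in two positions, so they are unramified in $k_1$.
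The square roots of their pairwise products then show that $2^{t-1}\leq[k:k_1]$.
There are thus at most $H^{O(1)}$ such primes altogether.
By~\eqref{e:set-sizes}, this is $o(\gamma\,\#\mathcal P_i)$.
\end{proof}

\subsection{Divisors of the functions}

\begin{lemma}\label{L:divisible}
The popular points $\bb$ with $128\mid\dv\phi_\bb$ have density at least $\gamma/2$ in $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\bb$ be popular.
The function $\phi_\bb$ is a quotient of two forms of degree $d$, so its divisor has at most $2dH$ components.
By~\eqref{e:function-galois}, the group $G_{k_2}$ permutes them.
They are therefore all defined over an extension $k_\bb/k_2$ of degree at most $(2dH)!$.

Suppose that one of them is also a component of $\dv\phi_{\bb'}$, with $\bb'$ popular.
For $\sigma\in G_{k_\bb}$, the functions $\sigma\phi_{\bb'}$ and $\phi_{\bb'}$ have the same nonzero order along this component.
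By~\eqref{e:function-galois}, this forces $\chi_{\bb'}(\sigma)=1$.
Hence
\begin{equation}\label{e:shared}
 \sqrt{b_1'\cdots b_7'}\in k_\bb.
\end{equation}

Choose a random full label by choosing an ordered pair of distinct elements in each of the seven factors of $\mathcal B$.
Let $\bb,\bb'$ be its points at two prescribed corners.
One of the fourteen chosen elements is an entry of $\bb'$ but not of $\bb$.
Fixing the other thirteen and applying Lemma~\ref{L:few-roots}, we see that the label is popular and satisfies~\eqref{e:shared} with probability $o(\gamma)$.

There are $O(1)$ pairs of corners.
Thus a proportion at least $\gamma/2$ of the full labels $B$ are popular and have the property that no two of the divisors $\dv\phi_\bb$, for $\bb\in B$, share a component.
For these labels, \eqref{e:function-power} gives $128\mid\dv\phi_\bb$ for every $\bb\in B$.
A random point of a random full label is uniformly distributed in $\mathcal B$, so the lemma follows.
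\end{proof}

\begin{lemma}\label{L:function-is-power}
The popular points $\bb$ for which $\phi_\bb$ is a $64$th power in $\Qbar(Y)$ have density at least $\gamma/4$ in $\mathcal B$.
\end{lemma}

\begin{proof}
The group $G_{k_2}$ acts on $\mathcal N=\mathcal N_{128}(Y)$.
By Lemma~\ref{L:unramified}, the group $\mathcal N$ has at most $\exp(O(H^4))$ automorphisms.
The action is therefore trivial on $G_{k_3}$, for an extension $k_3/k_2$ with $\log[k_3:k_1]\ll H^4$.

By Lemmas~\ref{L:few-roots} and~\ref{L:divisible}, there is a set of popular points $\bb$, of density at least $\gamma/4$, for which $\phi_\bb$ defines a class in $\mathcal N$ and $\sqrt{b_1\cdots b_7}\notin k_3$.
For such $\bb$, choose $\sigma\in G_{k_3}$ with $\chi_\bb(\sigma)=-1$.
It fixes the class of $\phi_\bb$, and by~\eqref{e:function-galois} it also inverts this class.
Thus $\phi_\bb^2$ is a $128$th power.
Since $-1$ is a $64$th power in $\Qbar$, it follows that $\phi_\bb$ is a $64$th power.
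\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Each point in Lemma~\ref{L:function-is-power} belongs to $\mathcal V_q$ for at least $\gamma\,\#\Sigma\geq2$ primes $q\in\Sigma$.
Averaging over pairs of primes, we find distinct $q,q'\in\Sigma$ and a set $\mathcal V\subseteq\mathcal V_q\cap\mathcal V_{q'}$ of popular points, of density at least $\gamma^3/8$ in $\mathcal B$, such that
\[
 \phi_\bb=\psi_\bb^{64},\qquad\psi_\bb\in\Qbar(Y),\qquad\bb\in\mathcal V.
\]
By~\eqref{e:set-sizes}, we have $\#\mathcal V>H^3$.

Choose points $Q,Q'\in\widetilde Y$ above $P(q),P(q')$.
A general linear projection makes $\widetilde Y$ a finite cover of projective space of degree $\deg Y$, so at most $H$ points of $\widetilde Y$ lie above a given point of $Y$.
Hence $Q$ and $Q'$ are defined over an extension $k_4/k_2$ with $[k_4:k_1]\leq H^3$.
This field does not depend on $\bb$.

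For $\bb\in\mathcal V$, the function $\phi_\bb$ is regular and nonzero at $P(q)$ and $P(q')$.
Since $\widetilde Y$ is normal, $\psi_\bb$ is regular and nonzero at $Q$ and $Q'$.
Put $w_\bb=\psi_\bb(Q)/\psi_\bb(Q')$, so that
\[
 w_\bb^{64}=\eta_\bb(q)/\eta_\bb(q')\in\Qab.
\]
If $\sigma\in G_{k_4}$ and $\chi_\bb(\sigma)=1$, then~\eqref{e:function-galois} shows that $\sigma\psi_\bb/\psi_\bb$ is constant.
Therefore $\sigma w_\bb=w_\bb$, and so $w_\bb\in k_4\Qab$.

Since $k_1\subset\Qab$, the field $k_4\Qab$ has degree at most $H^3$ over $\Qab$.
By Kummer theory, the numbers $\eta_\bb(q)/\eta_\bb(q')$, for $\bb\in\mathcal V$, lie in at most $H^3$ classes modulo $64$th powers in $\Qab$.
Two distinct points of $\mathcal V$ therefore give the same class.
This contradicts Lemma~\ref{L:not-power} and proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{s:main-proofs}

\subsection{Proof of Theorem~\ref{T:main}}

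We prove the theorem with $7\varepsilon$ in place of $\varepsilon$, where $0<\varepsilon<1/10$.
Since $\sum_{D\leq X}2^{\omega(D)}\ll X\ell$, we may discard the integers with $\omega(D)>\ell_2^2$, and also those with $D<\sqrt X$.
Write $\Lambda=\Lambda(D)$ and $\lambda_i=\lambda_i(D)$, and note that $\Lambda\leq256\lambda_8$.
If $\lambda_8<\ell^{4\varepsilon}$, the trivial bound $\log\varepsilon_D>\ell/4$ suffices.

Otherwise, let $N=2^j$ be the largest power of two not exceeding $\max(1,\Lambda\ell^{-4\varepsilon})$, and put
\[
 d=\lfloor\ell^{-2\varepsilon}\min(\lambda_8,\ell/N)\rfloor.
\]
Then $N\leq256\lambda_8\ell^{-4\varepsilon}$.
It follows that $d\geq2$, $Nd\leq\ell^{1-\varepsilon}$ and $\lambda_8\geq(N+d)\ell^\varepsilon$.
For $1\leq i\leq j$, definition~\eqref{e:Lambda} gives
\[
 \lambda_{j+9-i}\geq2^{i-j-9}\Lambda\geq2^{i-9}\ell^{4\varepsilon}\geq2^i\ell^\varepsilon.
\]
Thus~\eqref{e:prime-sizes} holds.
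There are at most $\ell^2$ possible pairs $(j,d)$.
By Proposition~\ref{P:main}, all but $X\ell^2\exp(-\ell_2^2)$ of the remaining integers satisfy
\[
 \log\varepsilon_D>N\sqrt d\,\ell^{1-\varepsilon}
 \gg\ell^{1-6\varepsilon}\min\bigl(\Lambda\sqrt{\lambda_8},\sqrt{\Lambda\ell}\bigr).
\]
This proves Theorem~\ref{T:main}.\qed

\subsection{Proof of Theorem~\ref{T:almost-all}}

We first treat squarefree $D\leq X$.
Lemma~\ref{L:mean} with $(w,t,u)=(1,0,1)$ shows that $\lambda_8(D)\geq\ell^{1/2}$ for all but $o(X)$ of them.
With $w=1$ and $u=0$, it bounds the number with $\Lambda(D)\leq\ell^{\log2-\varepsilon}$ by
\[
 O\bigl(X\ell^{\,t(\log2-\varepsilon)+2^{-t}-1}\ell_2^9\bigr).
\]
This is $o(X)$ if $t>0$ is small enough.
Since $\log2+1/4>(1+\log2)/2$, Theorem~\ref{T:main} gives
\[
 \log\varepsilon_D\geq\ell^{(3+\log2)/2-2\varepsilon}
\]
for all but $o(X)$ squarefree $D\leq X$.

A general nonsquare integer has the form $f^2D$ with $D>1$ squarefree.
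Every solution of Pell's equation for $f^2D$ gives one for $D$, so
\begin{equation}\label{e:conductor}
 \varepsilon_{f^2D}\geq\varepsilon_D.
\end{equation}
There are $O(X/\ell)$ integers $f^2D\leq X$ with $f>\ell$.
For each $f\leq\ell$, we apply the squarefree case with $X/f^2$ in place of $X$, and we sum over $f$.
As $\varepsilon$ is arbitrary, this proves Theorem~\ref{T:almost-all}.\qed

\subsection{Proof of Theorem~\ref{T:class}}

Granville and Soundararajan~\cite[Theorem~2 and the remark after it]{gs} showed that, for each fixed positive integer $r$, the sum of $L(1,\chi_D)^r$ over fundamental discriminants $1<D<X$ is $O_r(X)$.
For fundamental $D$, we have $L(1,\chi_{f^2D})\ll L(1,\chi_D)\log(2f)$.
Summing over $f$ extends the moment bound to all $D\in\mathcal D$.
Taking $r$ large in terms of $\varepsilon$ and using~\eqref{e:class-formula}, we obtain
\begin{equation}\label{e:large-L}
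 \sum_{\substack{D\in\mathcal D,\ D<X\\L(1,\chi_D)>\ell^\varepsilon}}h^+(D)\ll X^{3/2}\ell^{-3}.
\end{equation}

Next apply Theorem~\ref{T:main}, followed by Lemma~\ref{L:mean} with $(w,t,u)=(1,1,\frac12)$ and $(1,\frac12,0)$.
This gives
\[
 \begin{aligned}
 \sumsf_{D\leq X}\frac1{\log\varepsilon_D}
 &\ll X\ell^{-3}+\ell^{-1+\varepsilon}\sumsf_{D\leq X}
 \left(\frac1{\Lambda(D)\sqrt{\lambda_8(D)}}+\frac1{\sqrt{\Lambda(D)\ell}}\right)\\
 &\ll X\ell^{-2+2\varepsilon}+X\ell^{-5/2+1/\sqrt2+2\varepsilon}.
 \end{aligned}
\]
The second term is the larger.
By~\eqref{e:conductor}, the same bound holds for the sum over all nonsquare integers $f^2D\leq X$: we use the estimate with $X/f^2$ for $f\leq\ell^3$, and the trivial bound for larger $f$.
Together with~\eqref{e:class-formula} and~\eqref{e:large-L}, this gives
\[
 \sum_{\substack{D\in\mathcal D\\D<X}}h^+(D)\ll X^{3/2}\ell^{-5/2+1/\sqrt2+3\varepsilon},
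\]
which proves Theorem~\ref{T:class}.\qed

\subsection{Proof of Theorem~\ref{T:odd}}

Write $K=\QQ(\sqrt D)$ with $D$ squarefree.
By genus theory, $h_{\mathrm{odd}}(K)\leq2^{1-\omega(D)}h^+(D_K)$.
Hence~\eqref{e:class-formula}, \eqref{e:conductor} and~\eqref{e:large-L} give
\begin{equation}\label{e:odd-reduction}
 \sum_{0<D_K<X}h_{\mathrm{odd}}(K)
 \ll X^{3/2}\ell^{-3}+X^{1/2}\ell^\varepsilon\sumsf_{D\leq X}\frac{2^{-\omega(D)}}{\log\varepsilon_D}.
\end{equation}
Diao's estimate~\eqref{e:diao}, with $\theta=2\ell^{1/2-\varepsilon}$, shows that $\log\varepsilon_D\geq\ell^{3/2-\varepsilon}$ for all but $O(X\ell^{-3})$ nonsquare $D\leq X$.
We claim that all but $O(X\ell^{-3})$ squarefree $D\leq X$ satisfy
\[
 \log\varepsilon_D\geq\ell^{5/4-\varepsilon}\Lambda(D)^{1/2}\lambda_8(D)^{1/4}.
\]
If the minimum in Theorem~\ref{T:main} is attained by its second term, this follows from $\lambda_8(D)\leq\ell$.
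Otherwise, take the geometric mean of the bound in that theorem and Diao's bound.
Lemma~\ref{L:mean} with $(w,t,u)=(\frac12,\frac12,\frac14)$ now gives
\[
 \sumsf_{D\leq X}\frac{2^{-\omega(D)}}{\log\varepsilon_D}
 \ll X\ell^{-5/2+1/\sqrt8+2\varepsilon}.
\]
Substituting this into~\eqref{e:odd-reduction} proves Theorem~\ref{T:odd}.\qed

\begin{thebibliography}{99}

\bibitem{bombieri-pila}
E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{browning-chan}
T.~Browning and S.~Chan, Solubility of a resultant equation and applications, \emph{J. \'Ec. polytech. Math.} \textbf{12} (2025).

\bibitem{diao}
Y.~Diao, On the average of class numbers of indefinite binary quadratic forms, arXiv:2610.28001 (2026).

\bibitem{erdos}
P.~Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

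\bibitem{fj}
\'E.~Fouvry and F.~Jouve, Size of regulators and consecutive square-free numbers, \emph{Math. Z.} \textbf{273} (2013), 869--882.

\bibitem{gs}
A.~Granville and K.~Soundararajan, The distribution of values of $L(1,\chi_d)$, \emph{Geom. Funct. Anal.} \textbf{13} (2003), 992--1028.

\bibitem{ht}
R.~R.~Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{hb}
D.~R.~Heath-Brown, The density of rational points on curves and surfaces, \emph{Ann. of Math.} \textbf{155} (2002), 553--598.

\bibitem{hooley}
C.~Hooley, On the Pellian equation and the class number of indefinite binary quadratic forms, \emph{J. reine angew. Math.} \textbf{353} (1984), 98--131.

\bibitem{jouanolou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{reuss}
T.~Reuss, \emph{The determinant method and applications}, DPhil thesis, University of Oxford, 2015.

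\bibitem{roth}
K.~F.~Roth, Rational approximations to algebraic numbers, \emph{Mathematika} \textbf{2} (1955), 1--20.

\bibitem{smith}
A.~Smith, $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture, arXiv:1702.02325 (2017).

\bibitem{wada}
H.~Wada, On the class number and the unit group of certain algebraic number fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} \textbf{13} (1966), 201--209.

\bibitem{yamamoto}
Y.~Yamamoto, Real quadratic number fields with large fundamental units, \emph{Osaka J. Math.} \textbf{8} (1971), 261--270.

\end{thebibliography}

\end{document}
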